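\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ok}{o_k(1)}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The exact chromatic number of random lifts\\ of large complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the chromatic number of a random $n$-lift of $K_{d+1}$ for every sufficiently large fixed $d$. For each large $k$ we give an explicit integer $d_k=\lfloor(2k-1)\log k-1+\ok\rfloor$ such that, asymptotically almost surely, the lift is $k$-colourable if $d\le d_k$ and is not $k$-colourable if $d>d_k$. The colourability statement holds for every base graph of maximum degree at most $d_k$. For large $k$, this replaces both bounds of Nir and P\'erez-Gim\'enez by optimal ones. The proof counts clusters of colourings by a cavity argument, and a $p$-adic argument shows that no integer degree is critical.
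\end{abstract}

\section{Introduction}

An \emph{$n$-lift} of a loopless multigraph $G$ has a set $V_v$ of $n$ vertices, called a \emph{fibre}, for each vertex $v$ of $G$, and a perfect matching between $V_u$ and $V_v$ for each edge $uv$. Choosing the matchings independently and uniformly gives the \emph{random lift} $L_n(G)$ of Amit and Linial~\cite{AL}. The \emph{base graph} $G$ is fixed, and an event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. As an auxiliary base graph we use the bouquet $B_d$, a single vertex with $d$ half-loops. For even $n$, its random lift is the union of $d$ independent uniform perfect matchings on one fibre.

Amit, Linial and Matou\v sek~\cite{ALM} showed that $\chi(L_n(K_{d+1}))$ is a.a.s.\ of order $d/\log d$. They asked whether the chromatic number of a random lift is a.a.s.\ a single number, a question they left open even for complete base graphs; see also~\cite{FT}. Nir and P\'erez-Gim\'enez~\cite{NP} proved that $L_n(G)$ is a.a.s.\ $k$-colourable for every $d$-regular $G$ if $d<\ell_k$, and that $L_n(K_{d+1})$ is a.a.s.\ not $k$-colourable if $d\ge u_k$, where
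\[
\ell_k=\frac{2(k-1)^3}{k(k-2)}\log(k-1),\qquad u_k=\frac{2\log k}{\log k-\log(k-1)}.
\]
Since $u_k-\ell_k\sim\log k$, this leaves two possible values of the chromatic number for about half of all degrees.

For the uniform random regular graph $G_{n,d}$, the corresponding bounds are due to Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPW}, building on Achlioptas and Naor~\cite{AN}. Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} placed its $k$-colourability threshold between $(2k-1)\log k-2\log2-\ok$ and $(2k-1)\log k-1+\ok$, an interval which may still contain an integer. An exact formula was predicted by the cavity method of statistical physics~\cite{ZK}, and Ayre, Coja-Oghlan and Greenhill~\cite{ACG} proved its non-colourability half by interpolation. These results do not carry over directly to lifts. The two models are not contiguous, and non-colourability depends on more than the degree, since every lift of a bipartite graph is bipartite.

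\paragraph{Our contribution.}
We close the gap between $\ell_k$ and $u_k$ for all large $k$. Consider $j$ independent trials, each of which produces any given colour of $[k]$ with probability $y$, and no colour with probability $1-ky$. The probability that some colour is missing, and the probability that colour $1$ is the only missing colour, are
\[
Q_j(y)=\sum_{i=1}^k(-1)^{i-1}\binom ki(1-iy)^j,\qquad
P_j(y)=\sum_{i=0}^{k-1}(-1)^i\binom{k-1}i(1-(i+1)y)^j .
\]
Let $k$ be large and let $d$ be an integer with
\begin{equation}\label{eq:range}
|d-(2k-1)\log k|\le3 .
\end{equation}
We will see that the equation
\begin{equation}\label{eq:eta}
\eta\, Q_{d-1}(\eta)=P_{d-1}(\eta)
\end{equation}
has a unique solution $\eta\in[1/k-1/k^2,1/k]$. Put
\[
\Sigma(k,d)=\log Q_d(\eta)-\frac d2\log(1-k\eta^2).
\]
This is the expression predicted for $G_{n,d}$ in~\cite{ZK}. Let $d_k$ be the largest integer $d$ satisfying~\eqref{eq:range} with $\Sigma(k,d)>0$. By Proposition~\ref{prop:sigma} below,
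\[
d_k=\lfloor(2k-1)\log k-1+\ok\rfloor .
\]
There is an absolute constant $k_0$ for which the following two theorems hold.

\begin{theorem}\label{thm:lower}
If $k\ge k_0$ and $d>d_k$, then a.a.s.\ $L_n(K_{d+1})$ is not $k$-colourable.
\end{theorem}

\begin{theorem}\label{thm:upper}
If $k\ge k_0$ and $G$ is a fixed loopless multigraph of maximum degree at most $d_k$, then a.a.s.\ $L_n(G)$ is $k$-colourable.
\end{theorem}

Each theorem shows that the degree bound in the other is best possible. Together they give one-point concentration for all large $d$, a possibility raised in~\cite{NP}, and show that the complete graph is an extremal base graph.

\begin{corollary}
Let $d>d_{k_0}$ and $k(d)=\min\{k\ge k_0:d\le d_k\}$.
\begin{enumerate}[(i)]
\item A.a.s.\ $\chi(L_n(K_{d+1}))=k(d)$.
\item For every fixed loopless multigraph $G$ of maximum degree at most $d$, a.a.s.\ $\chi(L_n(G))\le k(d)$.
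\end{enumerate}
\end{corollary}

We have not estimated $k_0$, and our results say nothing about small degrees.

\paragraph{Outline of the argument.}
Near the threshold the colourings form well-separated clusters. As in the work of Ding, Sly and Sun~\cite{DSS} on regular NAE-SAT, we take moments of the number of clusters. We do not encode clusters by local rules and optimize over the encodings. Instead we measure how the moments change when a vertex or an edge is added, following the scheme of Aizenman, Sims and Starr~\cite{ASS}, with a supply of unmatched half-edges as in~\cite{CP}. Rough estimates show that most vertices have the same colour throughout a cluster. A path count shows that the other vertices interact only in small components. This yields a recursion whose only relevant solution is given by $\eta$. The first moment for $K_{d+1}$ then proves Theorem~\ref{thm:lower}.

For Theorem~\ref{thm:upper} we compute two moments for the bouquet, to exponential accuracy. They give colourings with few monochromatic edges, even when the neighbourhoods of $\eps n$ vertices are precoloured. The interpolation method of~\cite{BGT,Sal} transfers this to every base graph. Finally, switchings and a comparison of hitting times remove the monochromatic edges. Related hitting-time arguments, for independent constraints, appear in recent work on random $k$-SAT~\cite{Car,OAI,Pan}.

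\paragraph{Notation:}
Throughout, $k$ is large and fixed, $d$ satisfies~\eqref{eq:range}, and $\Sigma=\Sigma(k,d)$. A \emph{colouring} is a proper $k$-colouring. We set
\[
f=\log k+\frac d2\log\Big(1-\frac1k\Big),\qquad \kappa=(\log k)^{-1/4},\qquad\Lambda=\log\log k .
\]
The symbol $o(\cdot)$ refers to $n\to\infty$. The symbol $\ok$ denotes a quantity bounded, for large $n$, by a function of $k$ that tends to $0$. Constants in $O(\cdot)$ are absolute, while those in $O_k(\cdot)$ and $\Omega_k(\cdot)$ may depend on $k$ and the base graph. The number $\eps>0$ is always sufficiently small in terms of $k$. We write $\|\cdot\|$ for the Euclidean norm, $\mathrm H$ for entropy and $D(\cdot\|\cdot)$ for Kullback--Leibler divergence. Pinsker's inequality gives $D(p\|q)\ge\|p-q\|^2$.

\paragraph{Structure:}
Section~\ref{sec:main} derives the theorems from five propositions, and Section~\ref{sec:tools} collects tools. Sections~\ref{sec:first} and~\ref{sec:second} contain the moment calculations. Section~\ref{sec:base} passes to arbitrary base graphs, and Section~\ref{sec:exact} removes the monochromatic edges.

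\section{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}}\label{sec:main}

\begin{proposition}\label{prop:sigma}
Equation~\eqref{eq:eta} has a unique solution in $[1/k-1/k^2,1/k]$. Moreover $\Sigma\ne0$, and
\[
\Sigma=f-\frac{1+\ok}{2k}=\frac{(2k-1)\log k-1-d+\ok}{2k}.
\]
\end{proposition}

\begin{proposition}\label{prop:first}
The probability that $L_n(K_{d+1})$ is $k$-colourable is at most $e^{(d+1)\Sigma n+o(n)}$.
\end{proposition}

A map from the vertices of a lift $L$ to $[k]$ is \emph{capped} if no colour is used more than $0.3n$ times in any fibre. It \emph{obeys} a set $\omega$ of vertices, called \emph{marks}, if every neighbour of a mark has colour $1$. Let $U(L,\omega)$ be the least number of monochromatic edges of a capped map obeying $\omega$. Taking for $\omega$ a fixed set with $\lfloor\eps n\rfloor$ vertices in each fibre, define
\[
U_G(\eps)=\limsup_{n\to\infty}\frac1n\,\ex\, U(L_n(G),\omega),
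\]
with $n$ even if $G=B_d$. Moving one mark, or switching two edges of one matching, changes $U$ by $O_k(1)$. Indeed, we can give colour $1$ to the new neighbours of marks and then restore the cap by recolouring equally many other vertices.

\begin{proposition}\label{prop:second}
If $\Sigma>0$, then $U_{B_d}(\eps)=O_k(\eps^{1.15})$.
\end{proposition}

\begin{proposition}\label{prop:base}
If $G$ is a $d$-regular loopless multigraph, then $U_G(\eps)\le|V(G)|\,U_{B_d}(\eps)+O_k(\eps^2)$.
\end{proposition}

\begin{proposition}\label{prop:exact}
If $G$ is a $d$-regular loopless multigraph and $U_G(\eps)=O_k(\eps^{1.15})$ as $\eps\to0$, then a.a.s.\ $L_n(G)$ is $k$-colourable.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prop:sigma} shows that $d_k$ exists, that $d_k+1$ satisfies~\eqref{eq:range}, and that $\Sigma(k,d_k+1)<0$. Proposition~\ref{prop:first} settles the degree $d_k+1$. A random lift of any larger complete graph contains a random lift of $K_{d_k+2}$.
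\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Join corresponding vertices of two copies of $G$ by enough parallel edges to obtain a $d_k$-regular multigraph. Apply Propositions~\ref{prop:second}, \ref{prop:base} and~\ref{prop:exact} with $d=d_k$.
\end{proof}

\section{Useful tools}\label{sec:tools}

We study $r$-tuples of colourings of lifts of a base graph $H$ in two cases:
\[
\text{(K)}\quad H=K_{d+1},\ r=1;\qquad\qquad\text{(B)}\quad H=B_d,\ r\in\{1,2\}.
\]
An edge $uv$ of $K_{d+1}$ consists of two \emph{darts}, $e$ at $u$ and $\bar e$ at $v$. A half-loop is a single dart, with $\bar e=e$. In both cases there are $d$ darts at each vertex. If $e$ is at $u$, the \emph{fibre of $e$} is $V_u$.

\subsection{The function $\Sigma$}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
For $y\in[1/k-1/k^2,1/k]$, $j\in\{d-1,d\}$ and $i\le3$ we have $(1-iy)^j=(1+\ok)k^{-2i}$. The Bonferroni inequalities give
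\begin{equation}\label{eq:PQ}
Q_j(y)=k(1-y)^j\Big(1-\frac{1+\ok}{2k}\Big),\qquad P_j(y)=(1-y)^j\Big(1-\frac{1+\ok}k\Big).
\end{equation}
So $P_{d-1}/Q_{d-1}$ maps the interval into itself and has a fixed point $\eta$. Uniqueness follows from Lemma~\ref{lem:unique} below, whose proof allows $\eta$ to be any fixed point in the interval.

The function $d\log(1-y)-\frac d2\log(1-ky^2)$ is stationary at $1/k$, and its second derivative on the interval is $O(dk)$. Its values at $\eta$ and $1/k$ therefore differ by $O(d/k^3)$. With~\eqref{eq:PQ} this gives the first formula for $\Sigma$. The second follows from $\log(1-1/k)=-2/(2k-1)+O(k^{-3})$.

It remains to show that $\Sigma\ne0$. The $s$-th finite difference of $z^j$ with step $y$ lies in $s!\,y^s\,\mathbb Z[y,z]$. Hence
\[
1-Q_j\in k!\,y^k\,\mathbb Z[y],\qquad P_j\in(k-1)!\,y^{k-1}\,\mathbb Z[y].
\]
Dividing~\eqref{eq:eta} by $\eta$ gives $1+(k-1)!\,R(\eta)=0$ for some $R\in y\mathbb Z[y]$, so $\eta$ is algebraic. Take a prime $p$ dividing $k-1$ and extend the $p$-adic absolute value to $\mathbb Q(\eta)$. The last equation forces $|\eta|_p>1$. Since $\deg Q_d\le d$, $p\mid k!$ and $p\nmid k$, we get
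\[
|Q_d(\eta)|_p<|\eta|_p^d,\qquad|1-k\eta^2|_p=|\eta|_p^2 .
\]
Thus $Q_d(\eta)^2\ne(1-k\eta^2)^d$.
\end{proof}

\subsection{A recursion on lists}

A \emph{list} is a nonempty subset of $[k]$. A tuple $(\ell_1,\dots,\ell_r)$ of lists \emph{blocks} $(i,c)$ if $\ell_i=\{c\}$. It blocks a set $T\subseteq[r]\times[k]$ if it blocks some element of $T$.

Let $\theta$ assign to each dart $e$ a distribution $\theta_e$ on $r$-tuples of lists. For a dart $e$ at $v$, draw independent \emph{inputs} from $\theta_{\bar g}$, one for each dart $g\ne e$ at $v$. Let $S_i$ be the set of colours $c$ such that no input blocks $(i,c)$. Let $z_e(\theta)$ be the probability that all $S_i$ are nonempty, and let $\Phi(\theta)_e$ be the law of $(S_1,\dots,S_r)$ given this event.

Write $\lambda$ for this conditional law when $r=1$ and each input blocks each colour with probability $\eta$. By~\eqref{eq:eta}, $\lambda(\{c\})=\eta$. Hence $\theta^*_e=\lambda^{\otimes r}$ defines a fixed point of $\Phi$.

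\begin{lemma}\label{lem:unique}
Suppose that $z_e(\theta)\ge k^{-r-\ok}$ for all $e$, and that
\begin{equation}\label{eq:block}
\sum_{e\text{ at }v}\theta_{\bar e}(\text{blocks }T)\ge(2-\ok)|T|\log k\qquad\text{for all $v$ and all $|T|\le3$.}
\end{equation}
Then $\|\theta-\theta^*\|=O_k(\|\theta-\Phi(\theta)\|)$.
\end{lemma}

\begin{proof}
We may assume that $\zeta=\|\theta-\Phi(\theta)\|$ is small in terms of $k$. By~\eqref{eq:block}, the probability that no input blocks $T$ is at most $k^{-(2-\ok)|T|}$. Dividing by $z_e$ shows that, under $\Phi(\theta)_e$ and hence under $\theta_e$, a given $(i,c)$ is blocked with probability at most $k^{-1+\ok}$. Likewise $(1,c)$ and $(2,c')$ are both blocked with probability at most $k^{-2+\ok}$. It follows that~\eqref{eq:block} extends to $|T|\le4$, even if some of the $\theta_e$ are replaced by the products of their marginals.

\emph{Reduction to $r=1$.} Let $r=2$, and let $q\le k^{-2+\ok}$ be the largest absolute covariance, under any $\theta_e$, of the indicators of $\ell_1=\{c\}$ and $\ell_2=\{c'\}$. Consider the event that both $S_i$ are nonempty and that $j\in\{0,1,2\}$ specified ones among them are prescribed singletons. Replace the input laws, one at a time, by the products of their marginals. Suppose the other inputs leave the sets $S_1',S_2'$ unblocked. The indicator of the event is then a product of two factors, and the $i$-th depends only on which element of $S_i'$, if any, the remaining input blocks. So the replacement changes the conditional probability by at most $q|S_1'||S_2'|$, and changes nothing unless the prescribed colours are unblocked. On average this is at most $k^{-2-j+\ok}q$.

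Sum over the inputs and divide by $z_e$. The normalizing factor changes by a relative amount at most $k^{1+\ok}q$, marginal singleton probabilities by at most $k^{\ok}q$, and joint singleton probabilities by at most $k^{-1+\ok}q$. Product inputs give a product output, so $q\le k^{-1+\ok}q+O_k(\zeta)$. Thus $q=O_k(\zeta)$, and each marginal satisfies the recursion for $r=1$ up to $O_k(\zeta)$.

\emph{The case $r=1$.} Put $p_e(c)=\theta_e(\{c\})$ and $\delta=\max|p_e(c)-\eta|\le k^{-1+\ok}$. Write $x\approx y$ if $|x/y-1|\le k^{\ok}\delta+O_k(\zeta)$. For $e$ at $v$ we have
\[
\Phi(\theta)_e(\{c\})=\frac{\pr(c\in S_1)\,\pr(|S_1|=1\mid c\in S_1)}{\sum_{c'}\pr(c'\in S_1)\,\ex(1/|S_1|\mid c'\in S_1)} .
\]
Given $c\in S_1$, the inputs are independent, and any $d-2$ of them leave on average at most $k^{-1+\ok}$ other colours unblocked. This remains true along the segment from $p$ to the constant $\eta$. So the conditional factors above are $1-\ok$. Differentiating along the segment shows that they differ from their values at $\eta$ by at most $d\delta k^{-1+\ok}=k^{\ok}\delta$. At $\eta$ their ratio is $k\eta$, by~\eqref{eq:eta}. Also $1-p_g(c)\approx1-\eta$ for every dart $g$. Hence
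\[
p_e(c)\approx p_v(c):=\frac{k\eta\,E_v(c)}{\sum_{c'}E_v(c')},\qquad\text{where}\quad E_v(c)=\prod_{g\text{ at }v}(1-p_{\bar g}(c)).
\]
Since $\sum_gp_{\bar g}(c)\le k^{\ok}$, we may substitute such approximations in the product. In case (K) this gives $E_v(c)\approx(1-\eta)^{-1}\prod_{u\in V(H)}(1-p_u(c))$, which does not depend on $v$. In case (B) there is only one vertex. In both cases, then, there is a vector $\bar p$ with sum $k\eta$ such that
\[
p_e(c)\approx\bar p(c)\approx\frac{k\eta\,(1-\bar p(c))^d}{\sum_{c'}(1-\bar p(c'))^d}\qquad\text{for all $e,c$.}
\]
As $(1-x)^d$ is decreasing, the largest and smallest entries of $\bar p$ have ratio $\approx1$. So $p_e(c)\approx\eta$, which says that $\delta\le k^{-1+\ok}\delta+O_k(\zeta)$. Thus $\delta=O_k(\zeta)$.

Finally, $\Phi(\theta)$ depends only on the marginal and joint singleton probabilities. Hence $\|\Phi(\theta)-\theta^*\|=O_k(\zeta)$.
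\end{proof}

\subsection{Optimization over overlap matrices}

Let $M$ be a nonnegative $k\times k$ matrix whose entries sum to $k$. Put $S=\sum_{i,j}(M_{ij}-1/k)^2$, and let $A$ be the sum of the squared deviations from $1$ of all row and column sums. With $h(x)=x\log(kx)-x+1/k$, define
\[
\Delta(M)=\sum_{i,j}h(M_{ij})-\frac{kd}2\log\Big(1+\frac{S-A}{(k-1)^2}\Big).
\]
The ratio $h(x)/(x-1/k)^2$ is decreasing, because $h''$ is. Therefore
\begin{equation}\label{eq:h}
h(x)\ge1.95\,(x-1/k)^2\log k\qquad(0\le x\le0.51),
\end{equation}
and consequently
\begin{equation}\label{eq:small}
\Delta(M)\ge0.9\,(S+A)\log k\qquad\text{if all entries are at most }0.51 .
\end{equation}
To handle larger entries we classify matrices by the number of such entries, as in~\cite{CV}.

\begin{lemma}\label{lem:overlap}
If $M$ is doubly stochastic, then $\Delta(M)\ge-O(1)$. Moreover $\Delta(M)\ge0.4$, unless all entries are at most $\kappa/2$ or $\sum_i(1-M_{i\pi(i)})^2\le\kappa^2$ for some permutation $\pi$.
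\end{lemma}

\begin{proof}
Let $u$ be the uniform distribution on $[k]$, let $M_i$ be the $i$-th row, and put $\tau=S/k$. Expanding the logarithm and using~\eqref{eq:range} gives
\[
\Delta(M)=\sum_i\phi(M_i)-\tfrac12\tau(1-\tau)\log k+O(\tau),
\]
where
\[
\phi(p)=D(p\|u)-\frac{k\log k}{k-1}\|p-u\|^2=\frac{k\log k}{k-1}(1-\|p\|^2)-\mathrm H(p).
\]
We may assume that the entries above $0.51$ are $M_{ii}=1-y_i$ for $i\le s$. Put $t=k-s$ and $y_i'=\sum_{j>s}M_{ij}$, and define
\[
\mu=\frac{st}k,\quad Y=\sum_{i\le s}y_i,\quad Y'=\sum_{i\le s}y_i',\quad\mathcal Y=\sum_{i\le s}y_i\log_+(ky_i),\quad\mathcal D=\sum_{i>s}D(M_i\|u).
\]
Note that $Y'\le Y\le\mathcal Y+3$, and that $Y'$ is also the sum of the entries with $i>s$ and $j\le s$.

For $i>s$, \eqref{eq:h} gives $\phi(M_i)\ge0.48D(M_i\|u)$. For $i\le s$, write $y=y_i$. Then $1-\|M_i\|^2\ge2y(1-y)$ and $\mathrm H(M_i)\le y\log(2ek/y)-y_i'\log(k/t)$, where the last term is absent if $t=0$. Hence
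\[
\phi(M_i)-y_i'\log(k/t)\ge y\log(ky)-2y^2\log k-2y\ge0.01\,y\log_+(ky)-O(1/k).
\]
The last inequality is clear for $y\le10/k$. For larger $y$ it holds because $0.99\log(ky)-2y\log k-2$ is concave and is positive at $10/k$ and at $0.49$.

We also have $\tau\le(s+\mathcal D)/k$, $1-\tau\le(t+2Y+1)/k$ and $\min(s,t)\le2\mu$. Altogether,
\[
\Delta(M)\ge0.47\,\mathcal D+0.009\,\mathcal Y+Y'\log(k/t)-O(s/k)-\ok(1+\mu).
\]
There are four cases.

If $s=0$, both claims follow from~\eqref{eq:small}.

If $t=0$, then $\Delta\ge0.009\mathcal Y-O(1)$. The terms with $y_i\ge k^{-2/3}$ give $\mathcal Y\ge\frac13(\sum y_i^2-k^{-1/3})\log k$, and both claims follow.

If $1\le t\le\sqrt k$, then $\mathcal D\ge(t-Y')\log(k/t)-t\log2$, so $\Delta\ge0.2\log k$.

Finally let $s\ge1$ and $t>\sqrt k$. Then $\mu\ge1-1/k$ and $s/k\le\mu/\sqrt k$. If $Y'\le\mu/100$, convexity of $h$ on the block $i>s$, $j\le s$ gives $\mathcal D\ge st\,h(Y'/st)\ge0.94\mu$. Otherwise convexity gives $\mathcal Y\ge Y\log(kY/s)\ge(\mu/100)\log(t/100)$. Either way $\Delta\ge0.4$.
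\end{proof}

\subsection{Partial lifts and rigid colourings}

A \emph{partial lift} of $H$ is defined like a lift, except that the fibres may have different sizes and the matchings need not be perfect. An \emph{$e$-cavity} is a vertex in the fibre of $e$ that the matching of $e$ leaves uncovered. The \emph{shape} $\bp$ records the sizes of the fibres and matchings. Let $\bp_n$ be the shape with fibres of size $n$ and with $\nu$ cavities for each dart, where $\nu$ is the least integer with $\nu\ge\sqrt n$ and $\nu\equiv n\pmod2$. All shapes that we consider are within bounded distance of $\bp_n$. Put $N=|V(H)|n$.

By the Kahn--Lov\'asz theorem (see~\cite{AF}), a graph with positive degrees $a_x$ has at most $\prod_x(a_x!)^{1/(2a_x)}$ perfect matchings. Take a uniform perfect matching, with $s\to\infty$ edges, of a complete or complete bipartite graph, and forbid a proportion $1-z$ of the possible edges. Stirling's formula and the AM--GM inequality give
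\begin{equation}\label{eq:avoid}
\pr(\text{no forbidden edge})\le(z+o(1))^s .
\end{equation}
For a uniform partial lift, condition on the cavities and use AM--GM again. The bound becomes $(z+o(1))^{dN/2}$, with $z$ averaged over the edges of $H$.

For maps $\sigma,\tau$ from the vertices to $[k]$, define a metric and an \emph{overlap matrix} by
\[
\dist(\sigma,\tau)=\frac kN\Big(\sum_c|\sigma^{-1}(c)\,\triangle\,\tau^{-1}(c)|^2\Big)^{1/2},\qquad
M_{cc'}=\frac kN|\sigma^{-1}(c)\cap\tau^{-1}(c')| .
\]
Join two colourings of a graph if their distance is at most $3\kappa$. The resulting components are the \emph{clusters} of the graph. A vertex is \emph{frozen} in a set of colourings if they all give it the same colour. Each cluster of a graph lies within one cluster of any spanning subgraph.

A \emph{reduced graph} of a partial lift is obtained by deleting all edges meeting two chosen fibres in case (K), and by deleting one matching in case (B). Given $\sigma$, the \emph{support} $W$ of a map $\tau$ is the set where $\tau\ne\sigma$. Call $\tau$ \emph{loose} in a graph if no edge $xy$ has $x\in W$, $y\notin W$ and $\tau(x)=\sigma(y)$. Every colouring of the graph is loose.

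An $r$-tuple $(\sigma_1,\dots,\sigma_r)$ of colourings is \emph{rigid} if the following hold for each $i$.
\begin{enumerate}[(R1)]
\item The vector $\alpha_c=k|\sigma_i^{-1}(c)|/N-1$ has $\|\alpha\|\le\kappa$. All but $k^{2/3}$ colours are \emph{light}, meaning that they occupy at most $k^{-1/2}n$ vertices of every fibre. If $r=2$, all overlap entries are at most $\kappa/2$.
\item No reduced graph has a loose map at distance in $[\kappa,10\kappa]$ from $\sigma_i$.
\end{enumerate}
The tuple is \emph{bad} if it is not rigid and, when $r=2$, all its overlap entries are at most $10\kappa$.

\begin{lemma}\label{lem:bad}
The expected number of bad tuples in a uniform partial lift is at most $e^{-3\Lambda N/k}$.
\end{lemma}

\begin{proof}
We group tuples by their colour counts in the fibres; there are polynomially many groups. Let $r=1$. Let $a_v$ be the colour distribution in $V_v$, let $\bar a$ be their mean, and let $I$ be the mean of $D(a_v\|\bar a)$. In case (B) the average proportion of allowed pairs is $1-\|\bar a\|^2+o(1)$. In case (K) we must add $1/d$ times the mean of $\|a_v-\bar a\|^2$, which is at most $\min(I,1)/d$. By~\eqref{eq:avoid}, the expected size of the group is at most $e^{\psi N+o(n)}$, where
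\[
\psi=\mathrm H(\bar a)-I+\frac d2\log\big(1-\|\bar a\|^2+\min(I,1)/d\big).
\]
If $\|\bar a\|^2\ge1/4$, then $\psi<-1$. Otherwise $\psi\le f-I/3-0.9\|\alpha\|^2(\log k)/k$. Since $f=O(1/k)$, any group with $\psi\ge-4\Lambda/k$ has $\|\alpha\|\le\kappa$ and $\sum_vD(a_v\|\bar a)\le\log^2k$. Each colour that is not light contributes at least $k^{-1/2}$ to this sum. So such a group satisfies (R1).

For $r=2$, the proportion of allowed pairs is $((k-1)^2+S-A)/k^2+o(1)$. The expected number of pairs with overlap $M$ is therefore at most
\begin{equation}\label{eq:pairs}
\exp\big((2f-\Delta(M)/k)n+o(n)\big).
\end{equation}
By~\eqref{eq:small}, if the entries are at most $10\kappa$ and $2f-\Delta/k\ge-4\Lambda/k$, then $S+A=O(\Lambda/\log k)$, and (R1) holds. For either $r$, the bounds~\eqref{eq:avoid} for all tuples satisfying (R1) sum to $e^{O(N/k)}$.

Now fix a tuple satisfying (R1), a choice of reduced graph, and $\sigma=\sigma_1$, say. If (R2) fails, undo the changes that the loose map makes on the two isolated fibres in case (K). We obtain a loose $\tau$ at distance in $[\kappa/2,10\kappa]$. Let $w_cN/k$ vertices leave colour $c$ and $w'_cN/k$ enter it, so that the distance is $\|w+w'\|$. Put
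\[
g_x(c)=|\alpha_c|+w_c+M_{c,\sigma_2(x)},
\]
omitting the last term if $r=1$. Then $\|g_x\|=\ok$.

If $x\in W$ and $\tau(x)=c$, looseness forbids $x$ to be adjacent to a set of $(1-g_x(c))N/k$ further vertices. We must discount three fibres in case (K) and one matching in case (B). So the bound from~\eqref{eq:avoid} gains a factor $O(k^{-2+2g_x(c)})$ for each $x\in W$. Put $t_c=1+\sqrt k\,w_c$ and $t'_c=1+\sqrt k\,w_c'$. Summed over all $\tau$ with given $w,w'$, the product of these factors is at most
\[
\prod_ct_c^{-w_cN/k}(t_c')^{-w_c'N/k}\;\prod_x\Big(1+O(k^{-2})\,t_{\sigma(x)}\sum_ct_c'k^{2g_x(c)}\Big).
\]
At most $\log^2k$ coordinates of $g_x$ exceed $1/\log k$, so $\sum_ck^{4g_x(c)}=O(k)$. Also $\|t'\|^2=O(k)$ and $\sum_xt_{\sigma(x)}=O(N)$. By Cauchy--Schwarz, the second product is $e^{O(N/k)}$. By concavity, $\log t_c\ge\frac12w_c\log k$, and likewise for $t'_c$. So the first product is at most $\exp(-\kappa^2N\log k/(16k))$. As $\kappa^2\log k=\sqrt{\log k}$ is much larger than $\Lambda$, the lemma follows.
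\end{proof}

\begin{lemma}\label{lem:rigid}
Let $\sigma$ belong to a rigid tuple of $L$, and let $L'\subseteq L$ contain a reduced graph. The cluster of $\sigma$ in $L'$ consists of the colourings of $L'$ at distance less than $\kappa$ from $\sigma$. All but $\kappa N/k$ vertices of each colour class of $\sigma$ are frozen in it.
\end{lemma}

\begin{proof}
The first claim is immediate from (R2). If $\tau,\tau'$ are loose in the reduced graph, then so is the map that equals $\tau$ on the support of $\tau$ and equals $\tau'$ elsewhere. Its support is the union of the two supports, and its distance from $\sigma$ is at most the sum of the two distances. By (R2) and induction, some loose map at distance less than $\kappa$ has a support containing the supports of all such maps. Every vertex outside this support is frozen.
\end{proof}

\section{First moment ingredients}\label{sec:first}

In this section we count clusters. We treat pairs of clusters and marks at the same time, since Section~\ref{sec:second} needs the same argument for them.

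Let $m=0$ in case (K), and $0\le m\le\eps n$ in case (B). A \emph{configuration} $(L,\omega,C_1,\dots,C_r)$ consists of a partial lift, a set of $m$ marks of degree $d$, and clusters $C_i$ of $L$ that each have a member obeying $\omega$. If $r=2$, we also require that some pair in $C_1\times C_2$ has all overlap entries at most $\kappa$. Let $Z(\bp)=Z_{r,m}(\bp)$ be the expected number of configurations on a uniform partial lift of shape $\bp$. A \emph{random configuration} is chosen uniformly from all configurations of a given shape.

Call a configuration \emph{good} if $C_1\times\dots\times C_r$ contains no bad tuple. Then it contains a rigid tuple, so by Lemma~\ref{lem:rigid} all its overlap entries are at most $3\kappa$, and hence all its tuples are rigid. Call a contribution to an expectation \emph{negligible} if it is at most $e^{-2\Lambda N/k+o(n)}$. For given $L$ and $\omega$, a tuple belongs to at most one configuration. Since $\binom Nm\le e^{\Lambda N/k}$, Lemma~\ref{lem:bad} shows that configurations that are not good are negligible.

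Until the end of Section~\ref{ssec:soft} we work along any sequence of parameters with
\begin{equation}\label{eq:floor}
Z(\bp)\ge e^{-\Lambda N/k-o(n)} .
\end{equation}
A random configuration is then a.a.s.\ good. Since the sequence is arbitrary, all error terms are uniform in $m$.

\subsection{The distribution of the cavities}

Let $L-e$ be $L$ without the matching of $e$. The $i$-th \emph{$e$-list} of a vertex is the set of colours it takes in the cluster of $L-e$ containing $C_i$.

\begin{lemma}\label{lem:bulk}
A random configuration a.a.s.\ has the following properties.
\begin{enumerate}[(i)]
\item Let $v\in V(H)$ and $|T|\le3$. There are at least $(2-\ok)|T|n\log k$ pairs $(e,x)$ such that $e$ is at $v$, $x$ is in the fibre of $\bar e$, and the $e$-lists of $x$ block $T$.
\item For all $e,i,c$, at most $\ok n$ vertices in the fibre of $e$ have $c$ in their $i$-th $e$-list.
\end{enumerate}
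\end{lemma}

\begin{proof}
In case (B), $L-e$ is a reduced graph, and both claims follow from (R1) and Lemma~\ref{lem:rigid}. In case (K), take a reduced graph that isolates $V_v$. At least $(1-2\kappa)N/k$ vertices are frozen to each colour in its cluster. None of them is isolated, and they remain frozen in $L-e$ for every $e$ at $v$. This gives (i).

For (ii) in case (K), let $e$ be at $u$ and $\bar e$ at $v$. We resample the edges at the set $V'$ of vertices of degree $d$ in $V_u$, which has size $n-o(n)$. Condition on $V'$, on the graph $L'$ left by deleting these edges, on the sets $X_w\subseteq V_w$ matched to $V'$, and on the cluster $C'$ of $L'$ containing $C_1$. We may assume that these data occur for some good configuration, and we fix a colouring $\sigma$ from it. The data determine the reduced graph at $u,v$ and its cluster $C^-\supseteq C'$. As $C'$ has diameter less than $2\kappa$, the configurations with these data correspond exactly to the choices of $d$ bijections $V'\to X_w$ under which some member of $C'$ stays proper. Call this event $\mathcal A$.

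Choose the bijections independently and uniformly. Given sets $T_x$ of at most two colours for $x\in V'$, \eqref{eq:avoid} gives
\begin{equation}\label{eq:Tx}
\pr(\text{no $x$ has a neighbour frozen in $C^-$ to a colour of $T_x$})\le\prod_xk^{-(2-\ok)|T_x|}\,e^{o(n)} .
\end{equation}
Let $\mathcal B$ be the event that at least $\gamma n$ vertices of $V'$ have no neighbour frozen to $c$. Choose these vertices, and choose an available colour for each other vertex of $V'$. This shows that
\[
\pr(\mathcal A\cap\mathcal B)\le2^nk^{(1-\gamma)n}k^{-(2-\ok)n}=k^{-(1+\gamma-\ok)n}.
\]

Let $X$ count the proper colourings that agree with $\sigma$ outside $V'$. They lie in $C'$, so $X>0$ implies $\mathcal A$. By~\eqref{eq:Tx},
\[
\ex X^2\le(k\cdot k^{-2+\ok}+k^2\cdot k^{-4+\ok})^n=k^{-(1-\ok)n}.
\]
There are $k^{(1-\ok)n}$ ways to colour $V'$ using the light colours equally often, up to rounding. Fix one. For the bijection to $X_w$ it forbids $F_w$ pairs, which form a graph of maximum degree at most $k^{-1/2}n$, and $\sum_wF_w\le(2+\ok)n^2\log k$. The events that single pairs are matched have a negative dependency graph in which two pairs are adjacent when they share a vertex~\cite{LS}. The lopsided local lemma, with all weights $(1+5k^{-1/2})/n$, shows that the bijection avoids the forbidden pairs with probability at least $\exp(-(1+\ok)F_w/n)$. Thus $\ex X\ge k^{-(1+\ok)n}$, and
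\[
\pr(\mathcal A)\ge(\ex X)^2/\ex X^2\ge k^{-(1+\ok)n}.
\]
Hence $\pr(\mathcal B\mid\mathcal A)=o(1)$ for a suitable $\gamma=\ok$. A vertex of $V'$ with $c$ in its $e$-list has no neighbour frozen to $c$ in $C^-$, because no vertex of $V_v$ is frozen there. This proves (ii).
\end{proof}

From now on, the \emph{list} $\ell_i(x)$ is the set of colours given to $x$ by the members of $C_i$ that obey $\omega$. Let $\theta_e$ be the empirical distribution of $(\ell_1(x),\dots,\ell_r(x))$ over the $e$-cavities $x$. Lists are contained in $e$-lists.

\begin{lemma}\label{lem:cav}
A.a.s.\ $\theta$ satisfies~\eqref{eq:block}, and for all $e,i,c$ we have $\theta_e(c\in\ell_i)=\ok$. Also, a.a.s.\ the proportion of $e$-cavities adjacent to a mark is $O_k(m/n)+o(1)$.
\end{lemma}

\begin{proof}
Fix $e$, and obtain $L'$ by deleting those edges of its matching that contain no mark. Condition on $\omega$, on $L'$, and on the clusters of $L'$ containing the $C_i$. Call a configuration \emph{regular} if it is good and satisfies Lemma~\ref{lem:bulk}. We may assume that it is regular with conditional probability $1-o(1)$. By Lemma~\ref{lem:rigid}, each choice of the deleted edges gives at most one configuration with these data.

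Let $X$ be the set of $e$-cavities of $L'$, so that $|X|\ge(1-3\eps)n$. Let $B\subseteq X$ be determined by the data, with $b=|B|/|X|\le1/2$. We claim that a.a.s.\ a proportion $(1+\ok)b+o(1)$ of the $e$-cavities of $L$ lie in $B$.

Take an $e$-cavity $x$ of $L$ and two edges $x'y'$, $x''y''$ of $L$ outside $L'$, with $x',x''\in X$. Replace these edges by $xy''$ and $x''y'$. This moves the cavity from $x$ to $x'$, and the reverse operation has the same form. In a regular configuration, fix members of the $C_i$ obeying $\omega$. By Lemma~\ref{lem:bulk}(ii), for any $x,x'$ they stay proper for all but $\ok n$ choices of $x''$. The result is then a configuration with the same data.

Let $\nu'$ be the number of $e$-cavities. Let $\pi_j$ be the probability that exactly $j$ of them lie in $B$, and $\pi_j^*$ the probability that in addition the configuration is regular. Double counting gives
\begin{align*}
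(1-\ok)\,\pi_j^*\,(\nu'-j)(|B|-j)&\le\pi_{j+1}\,(j+1)\,|X\setminus B|,\\
(1-\ok)\,\pi_{j+1}^*\,(j+1)\,|X\setminus B|&\le\pi_j\,(\nu'-j)\,|B| .
\end{align*}
So if $j/\nu'$ lies a fixed distance below the window $(1\pm\ok)b$, then $\pi_j^*\le(1-\delta)\pi_{j+1}$ for a fixed $\delta>0$. The symmetric statement holds above the window. Since $\sum_j(\pi_j-\pi_j^*)=o(1)$, summing over a tail and iterating proves the claim.

Now take for $B$ the vertices of $X$ whose $e$-lists block $T$, those with $c$ in their $i$-th $e$-list, and those adjacent to a mark. The lemma follows from Lemma~\ref{lem:bulk}.
\end{proof}

We record two consequences. Join a new vertex over $v$ to independent uniform $\bar e$-cavities, for at least $d-2$ of the darts $e$ at $v$. By~\eqref{eq:block},
\begin{equation}\label{eq:upper}
\pr(\text{no chosen cavity blocks }T)\le k^{-(2-\ok)|T|}\qquad(|T|\le3).
\end{equation}
Next fix $\sigma_i\in C_i$ obeying $\omega$. By Markov's inequality, for each $i$ there is a set $\Gamma_i$ of at least $k/\log k$ colours, each of which $\sigma_i$ gives to at most $(2+\ok)\log k$ chosen cavities in expectation. Each single cavity has a given colour with probability $\ok$. So any $\mathbf c\in\prod_i\Gamma_i$ extends $(\sigma_i)_i$ to the new vertex with probability at least $k^{-2r-\ok}$. By~\eqref{eq:upper}, the probability that it does so and is not the only extension is at most $k^{-2r-1+\ok}$. Hence
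\begin{equation}\label{eq:lower}
\pr(\mathbf c\text{ is the only extension})\ge k^{-2r-\ok}\qquad\Big(\mathbf c\in\prod_i\Gamma_i\Big).
\end{equation}
In particular $z_e(\theta)\ge k^{-r-\ok}$. Thus $\theta$ a.a.s.\ satisfies the hypotheses of Lemma~\ref{lem:unique}.

\subsection{Attaching a small graph}

A \emph{pattern} is a fixed partial lift $J$ in which some cavities, viewed as vertex--dart pairs, are declared open. To \emph{attach} $J$ to $L$, add its vertices to the fibres and match each open $e$-cavity to a uniformly chosen $\bar e$-cavity of $L$. The choices are made without replacement for each dart, so they are independent up to an error $o(1)$. We also allow the attachment of a single edge between a uniform $e$-cavity and a uniform $\bar e$-cavity of $L$. Suppose that the attachment changes the shape from $\bp$ to $\bp'$.

A configuration \emph{survives} if every $C_i$ has a member that obeys $\omega$ and extends to a colouring of the new graph. A copy of $J$ is \emph{clean} if no mark lies in it or on an attaching edge.

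Deleting a clean copy from a configuration of shape $\bp'$ gives a configuration of shape $\bp$ together with an attachment that it survives. Conversely, each surviving attachment to a good configuration arises in this way exactly once, up to relabelling. Indeed, the extensions of the members of $C_i$ are within distance $2\kappa+o(1)$ of each other, so they form one cluster, and their overlap entries are at most $\kappa/2+o(1)$.

The configurations of shape $\bp'$ whose restriction is not good are negligible. To see this, choose a tuple in each, with overlap entries at most $\kappa$ if $r=2$. If the restricted tuple is bad, use Lemma~\ref{lem:bad} and the fact that a tuple has boundedly many extensions. If it is rigid, then by Lemma~\ref{lem:rigid} the restricted configuration and the attachment determine the original one.

This correspondence has three consequences.
\begin{enumerate}
\item[(A1)] Suppose that the survival probability is bounded away from $0$. Attach $J$ to a random configuration and condition on survival. Up to $o(1)$ in total variation, the result is uniform among configurations of shape $\bp'$ with a distinguished clean copy of $J$.
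\item[(A2)] For a single edge, or a single vertex with all $d$ darts open,
\[
Z(\bp')=(1+O_k(m/n)+o(1))\,Z(\bp)\,\pr(\text{survival})+\text{a negligible term}.
\]
This holds because all but a proportion $O_k(m/n)+o(1)$ of the edges of a matching, or of the vertices of a fibre, are clean copies.
\item[(A3)] The expected number of clean copies of $J$ in a random configuration is at most a constant times the expected number of copies in a uniform partial lift, plus $o(1)$.
\end{enumerate}
For (A3), note that the two survival probabilities in (A2) are bounded away from $0$, by Lemma~\ref{lem:cav} and~\eqref{eq:lower}. These two steps and their reversals connect all our shapes. So if~\eqref{eq:floor} holds for one shape, it holds for all shapes at bounded distance, and their values of $Z$ agree up to constant factors. The factor in (A3) is at most $Z(\bp)/Z(\bp')$.

\subsection{Soft components}\label{ssec:soft}

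Fix $i$, and call $x$ \emph{soft} if $|\ell_i(x)|\ge2$. For soft $x$, let $A(x)\supseteq\ell_i(x)$ be the set of colours $c$ such that no neighbour of $x$ has list $\{c\}$. The \emph{soft graph} consists of the soft vertices and those edges $xy$ between them with $A(x)\cap A(y)\ne\emptyset$. Neighbours of marks are not soft, so a soft path with at least two vertices is clean.

In a good configuration we can \emph{patch} colourings. Take a member of $C_i$ obeying $\omega$, and replace it on one soft component by another such member. If the component has bounded size, we may instead use any proper colouring of it from the sets $A(x)$. The result is proper, obeys $\omega$, and is within $2\kappa$ of the original. So it lies in $C_i$.

\begin{lemma}\label{lem:path}
Fix $R\ge2$. In a random configuration, a uniform vertex of a given fibre starts a soft path with $R$ vertices with probability at most $k^{-0.9R}+o(1)$. The same holds for a uniform $e$-cavity.
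\end{lemma}

\begin{proof}
A path is determined by its start and one of at most $d^{R-1}$ dart sequences. By (A3), we may ignore paths that span an additional edge or have a cavity other than the prescribed one. Fix a dart sequence, and attach the corresponding path to a configuration satisfying Lemma~\ref{lem:cav}.

Choose colours for the path from the sets $\Gamma_i$ in~\eqref{eq:lower}, with consecutive colours different. The events in~\eqref{eq:lower} for different choices are disjoint. So the survival probability is at least $k^{-(r+\ok)R}$.

Suppose that the configuration survives and the path is soft. Old lists can only shrink. So in coordinate $i$ each path vertex has at least two colours not blocked by its old neighbours, and consecutive vertices share such a colour. If $r=2$, each path vertex also has an unblocked colour in the other coordinate.

We apply~\eqref{eq:upper}, summing along the path. Suppose one unblocked colour of a vertex is given. Consider the colour it shares with the next vertex. If this is a different colour, there are at most $k$ choices for it. If it is the same colour, or there is no next vertex, there are at most $k$ choices for a second unblocked colour. So the vertex contributes a factor at most $2k\cdot k^{r-1}\cdot k^{-(2-\ok)(r+1)}$. The total probability is at most $k\cdot k^{-(r+2-\ok)R}$.

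By (A1), the required probability is at most $d^{R-1}k^{1-(2-\ok)R}+o(1)\le k^{-0.9R}+o(1)$.
\end{proof}

Letting $R$ grow, we see that the soft component of a random cavity has size bounded in probability. Hence any fixed number of independent uniform cavities are a.a.s.\ distinct, and no two of them share a soft component. By patching, \emph{every combination of colours from their lists occurs in a member of $C_i$ obeying $\omega$}.

Consequently, when a pattern is attached, survival and the lists of the new vertices are a.a.s.\ determined by the lists of the chosen cavities. Applying the same fact with one further uniform cavity shows that a surviving attachment a.a.s.\ changes $\theta$ by $o(1)$.

\begin{lemma}\label{lem:theta}
In a random configuration, $\ex\|\theta-\theta^*\|=O_k(m/n)+o(1)$.
\end{lemma}

\begin{proof}
Let $x$ be a uniform $e$-cavity, so that its tuple of lists $\ell(x)$ has law $\theta_e$ given the configuration. By (A3) and Lemma~\ref{lem:cav}, with probability $1-O_k(m/n)-o(1)$ it has degree $d-1$ and no marked neighbour. On this event, (A1) lets us generate $x$ by attaching a vertex along $d-1$ darts and conditioning on survival. Given the smaller configuration, $\ell(x)$ then has law $\Phi(\theta)_e+o(1)$, and $\theta$ changes by $o(1)$. So for every tuple of lists $a$ and every continuous $F$ with $|F|\le1$,
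\[
\big|\ex\,F(\theta)\big(\theta_e(a)-\Phi(\theta)_e(a)\big)\big|=O_k(m/n)+o(1).
\]
Here we discard the event, of probability $o(1)$, on which the hypotheses of Lemma~\ref{lem:unique} fail; elsewhere $\Phi$ is uniformly continuous. Let $F$ approximate the sign of the difference. This gives $\ex\|\theta-\Phi(\theta)\|=O_k(m/n)+o(1)$, and Lemma~\ref{lem:unique} completes the proof.
\end{proof}

\subsection{Counting clusters and proof of Proposition~\ref{prop:first}}

We no longer assume~\eqref{eq:floor}.

\begin{lemma}\label{lem:count}
In both cases, $Z_{r,0}(\bp_n)\le e^{r\Sigma N+o(n)}$. In case (B), $Z_{1,0}(\bp_n)=e^{\Sigma n+o(n)}$.
\end{lemma}

\begin{proof}
Suppose that $Z(\bp_{n+2})\ge e^{-\Lambda N/k}$. By Lemma~\ref{lem:theta} and (A2), attaching a vertex multiplies $Z$ by $Q_d(\eta)^r+o(1)$, and attaching an edge multiplies it by $(1-k\eta^2)^r+o(1)$. If $\nu$ is the same for $n$ and $n+2$, we pass from $\bp_n$ to $\bp_{n+2}$ by attaching $2|V(H)|$ vertices and removing $d|V(H)|$ edges. The change of the normalization $N$ in the definition of clusters affects only negligibly many configurations, by Lemmas~\ref{lem:bad} and~\ref{lem:rigid}. Hence
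\begin{equation}\label{eq:ratio}
Z(\bp_{n+2})/Z(\bp_n)=\exp(2r|V(H)|\Sigma+o(1)).
\end{equation}
The values of $n$ at which $\nu$ changes have density zero, and there the ratio is bounded above and below. Since $r\Sigma>-\Lambda/k$, multiplying these ratios from the last time the supposition failed gives the upper bound.

In case (B), let $X$ count the colourings whose class sizes differ by at most one. Counting matchings with equally many edges, up to rounding, between all pairs of colours gives $\ex X\ge e^{fn-o(n)}$ by Stirling's formula. By~\eqref{eq:pairs} and Lemma~\ref{lem:overlap}, $\ex X^2\le e^{2fn+O(n/k)}$. So $Z_{1,0}(\bp_n)\ge\pr(X>0)\ge e^{-O(n/k)}$. The supposition therefore holds for all large $n$, and~\eqref{eq:ratio} gives the equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Deleting $\nu$ random edges from each matching of $L_n(K_{d+1})$ gives a uniform partial lift of shape $\bp_n$. If the lift is colourable, the partial lift has a cluster. Apply Lemma~\ref{lem:count} and Markov's inequality.
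\end{proof}

\section{Second moment ingredients}\label{sec:second}

In this section $H=B_d$, $\Sigma>0$, $n$ is even, the shape is $\bp_n$, and $m=\lfloor\eps n\rfloor$. Put
\[
\beta=\lambda(1\in\ell)^d/Q_d(\eta)>0 .
\]
For a vertex attached to $d$ cavities with independent lists of law $\lambda$, this is the probability, given survival, that all its neighbours can take colour $1$.

\subsection{Pairs of clusters with marks}

\begin{lemma}\label{lem:marks}
$Z_{2,m}\le e^{2\Sigma n+o(n)}\binom nm(\beta^2+O_k(\eps))^m$.
\end{lemma}

\begin{proof}
Let $j<m$. The ratio $(j+1)Z_{2,j+1}/Z_{2,j}$ is the expected number of vertices that can be added to $\omega$ in a random configuration with $j$ marks. Suppose that $Z_{2,j}\ge e^{-\Lambda n/k}$. At most $d\eps n$ vertices are adjacent to marks. For the other unmarked vertices of degree $d$ we use (A1). A newly attached vertex can be marked precisely when all its neighbours have $1$ in both lists, apart from an event of probability $o(1)$. By Lemma~\ref{lem:theta}, the ratio is at most $(\beta^2+O_k(\eps))n$.

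If instead $Z_{2,j}<e^{-\Lambda n/k}$, then $Z_{2,j+1}\le nZ_{2,j}\le1\le(\beta^2n)^{j+1}/(j+1)!$. Induction from Lemma~\ref{lem:count} gives the bound with $n^m/m!$ in place of $\binom nm$. These differ by a factor $(1+O(\eps))^m$.
\end{proof}

\subsection{Typical clusters}

Say that a cluster \emph{accepts} a set $\omega$ if all vertices of $\omega$ have degree $d$ and some member of the cluster obeys $\omega$.

\begin{lemma}\label{lem:typical}
In a random configuration $(L,C)$ with $r=1$ and no marks, the following hold with probability at least $1/2$.
\begin{enumerate}[(i)]
\item The configuration is good, and $C$ has at least $2^{0.49n/k}$ members whose colour classes all have size $n/k+o(n)$.
\item $C$ accepts a uniform $m$-set with probability at least $(\beta-O_k(\eps^{0.3}))^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A3), the balls of any fixed radius around two uniform vertices are a.a.s.\ disjoint non-adjacent trees without cavities. Generate them by (A1). By Lemma~\ref{lem:theta}, the lists of the attaching cavities are asymptotically independent with law $\lambda$, conditioned on the survival of each tree separately. So the lists in the two balls are asymptotically independent, and their limiting laws are invariant under permutations of the colours.

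Take radius $0$ and apply Chebyshev's inequality. A.a.s.\ a proportion $\beta+o(1)$ of the one-element sets are accepted. Also, by~\eqref{eq:PQ}, a.a.s.\ the proportion of soft vertices is
\[
1-kP_d(\eta)/Q_d(\eta)+o(1)=(1+\ok)/(2k).
\]
By Lemma~\ref{lem:path} with $R=2$, with probability at least $0.9$ at most $k^{-1.5}n$ vertices lie on soft edges. Isolated soft vertices can be patched independently, so then $|C|\ge2^{0.495n/k}$.

A uniform member of $C$ induces independent uniform colourings, from the sets $A(x)$, on distinct bounded soft components. Let the radius grow and use Lemma~\ref{lem:path} and the symmetry above. We find that the colours of two uniform vertices under a uniform member of $C$ are asymptotically uniform on $[k]^2$. So a.a.s.\ at least half of the members have all classes of size $n/k+o(n)$. This gives (i).

For (ii), take $R=\lfloor\frac13\log_k(1/\eps)\rfloor$. With probability at least $0.8$, at most $10k^{-0.9R}n=O_k(\eps^{0.3})n$ vertices start a soft path with $R$ vertices. Let $X$ be the set of vertices $x$ such that $\{x\}$ is accepted and no neighbour of $x$ starts such a path. Then $|X|\ge(\beta-O_k(\eps^{0.3}))n$. If the vertices of $\omega\subseteq X$ are at pairwise distance more than $2R+2$, their neighbourhoods meet disjoint families of soft components. By patching, $\omega$ is accepted. When the marks are chosen one at a time, the distance condition excludes at most $md^{2R+3}=O_k(\eps^{0.3})n$ vertices at each step. This gives (ii).
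\end{proof}

\subsection{Proof of Proposition~\ref{prop:second}}

Call a cluster \emph{typical} if it satisfies (i) and (ii) above. Let $L$ be a uniform partial lift and $\omega$ an independent uniform $m$-set. Let $Y_0$ count the typical clusters, and let $Y$ count those that accept $\omega$. By Lemmas~\ref{lem:count} and~\ref{lem:typical}, $\ex Y_0=e^{\Sigma n+o(n)}$.

We divide ordered pairs of typical clusters into three kinds. Pairs of the first kind have members with all overlap entries at most $\kappa$, and are covered by Lemmas~\ref{lem:count} and~\ref{lem:marks}. In pairs of the second kind, one cluster is obtained from the other by permuting colours. Their expected number is at most $k!\,e^{\Sigma n+o(n)}$.

Each remaining pair contains at least $2^{0.98n/k}$ pairs of colourings as in (i). Their overlap matrices are within $o(1)$ of doubly stochastic matrices and have an entry above $\kappa$. They also satisfy $2(\sum_i(1-M_{i\pi(i)})^2)^{1/2}\ge3\kappa-o(1)$ for every $\pi$, since otherwise the pair would be of the second kind. By~\eqref{eq:pairs}, Lemma~\ref{lem:overlap} and Proposition~\ref{prop:sigma}, the expected number of remaining pairs is at most
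\[
2^{-0.98n/k}\,e^{(2f-0.4/k)n+o(n)}\le e^{(2\Sigma-0.05/k)n}.
\]
As $\Sigma>0$ and $\eps$ is small, we conclude that
\[
\ex Y_0^2\le e^{2\Sigma n+o(n)},\qquad\ex Y^2\le e^{2\Sigma n+o(n)}(\beta^2+O_k(\eps))^m .
\]

By the Paley--Zygmund inequality, $Y_0\ge\frac12\ex Y_0$ with some probability $\pi\ge e^{-o(n)}$. By Markov's inequality, with probability at least $\pi/2$ we also have $\ex(Y^2\mid L)\le(2/\pi)\ex Y^2$. For such $L$, property (ii) gives
\[
\pr(Y>0\mid L)\ge\frac{\ex(Y\mid L)^2}{\ex(Y^2\mid L)}\ge\exp\big(-O_k(\eps^{0.3})m-o(n)\big).
\]

Regard $L$ as obtained from $\hat L=L_n(B_d)$ by deleting $o(n)$ random edges. Members of typical clusters are capped, so $Y>0$ implies $U(\hat L,\omega)=o(n)$. For fixed $\hat L$, Azuma's inequality shows that $U$ deviates from its mean by $t$ with probability at most $2\exp(-\Omega_k(t^2/m))$. Hence
\[
\ex\big(U(\hat L,\omega)\mid\hat L\big)\le O_k(\eps^{0.15})m+o(n)
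\]
with probability at least $e^{-o(n)}$. The left side changes by $O_k(1)$ under a switching of $\hat L$. By Azuma's inequality again, it deviates from its mean by $\delta n$ with probability at most $2e^{-\Omega_k(\delta^2n)}$. So its mean is at most $O_k(\eps^{1.15})n+o(n)$. By symmetry, the mean is the same for a fixed set of $m$ marks.\qed

\section{Arbitrary base graphs}\label{sec:base}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
We adapt the interpolation in~\cite{BGT,Sal}. Random lifts of orders $n$ and $n+1$ can be coupled to differ in $O_k(1)$ edges, so we may take $n$ even. Replace the edges $uv$ of $G$, one at a time, by a half-loop at $u$ and a half-loop at $v$. At the end we have $|V(G)|$ copies of $B_d$, and $U$ is additive over them. It suffices to show that one replacement lowers $\ex U$ by at most $O_k(\eps^2)n+o(n)$.

We may condition all matchings to have no edge between two marks, at a cost of $O_k(\eps^2)n$. Indeed, this is the expected number of such edges, and switching each with a random edge containing no mark gives, by symmetry, the conditioned law. Now each mark can be given a colour other than $1$ without breaking the cap. So the edges at marks matter only through the set of vertices that they force to have colour $1$.

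Both before and after the replacement, the vertices forced through the matchings in question form independent uniform sets of $\lfloor\eps n\rfloor$ unmarked vertices in $V_u$ and $V_v$. Fix these sets and all other matchings. There remain sets $X\subseteq V_u$ and $X'\subseteq V_v$ of size $n'=n-2\lfloor\eps n\rfloor$ to be matched. Let $F(a,b,c)$ be the mean of $U$ for a uniform matching with $a$ edges inside $X$, $b$ edges inside $X'$ and $c$ edges between them. We must show that $F(0,0,n')\le F(n'/2,n'/2,0)+o(n)$.

Adding an edge raises $U$ by $1$ if its ends have equal colours in every optimal map, and otherwise leaves $U$ unchanged. This defines an equivalence relation. Let $\xi_i$ and $\xi_i'$ be the proportions of the unmatched vertices of $X$ and $X'$ in its $i$-th class. Since $\sum\xi_i\xi_i'\le\frac12\sum(\xi_i^2+\xi_i'^2)$,
\[
F(a,b,c+1)\le\tfrac12F(a+1,b,c)+\tfrac12F(a,b+1,c)+O(1/s)
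\]
whenever at least $s$ vertices are unmatched on each side.

Start from $(0,0,n'-\lceil n^{2/3}\rceil)$ and iterate until $c=0$. The difference $a-b$ performs a simple random walk, and we stop early if $|a-b|$ reaches $n^{2/3}/2$. This has probability $o(1)$. The errors sum to $O(n^{1/3})$, and the first and last matchings are within $O(n^{2/3})$ edges of being perfect. The required inequality follows.
\end{proof}

\section{Removing the monochromatic edges}\label{sec:exact}

It remains to prove Proposition~\ref{prop:exact}. Let $L=L_n(G)$, let $z_1,z_2,\dots$ be independent uniform vertices, and put $\omega_t=\{z_1,\dots,z_t\}$. Let $\mathcal S_{j,t}(L)$ be the set of capped maps that obey $\omega_t$ and have at most $j$ monochromatic edges. Let $T_j$ be the least $t$ for which this set is empty. We must show that a.a.s.\ $T_0>0$.

Fix a small $\delta>0$, and put $J=\lfloor\delta n\rfloor$ and $m_j=\lfloor n(j/n)^{0.9}\rfloor$. The hypothesis with $\eps=\delta^{0.9}$ and Markov's inequality give
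\begin{equation}\label{eq:start}
\pr(T_J\le m_J)=O_k(\delta^{0.035})+o(1).
\end{equation}
Call $z_i$ \emph{crowded} at time $t\ge i$ if it lies on a triangle or within distance $3$ of some $z_{i'}$ with $i'\le t$, $i'\ne i$. The expected number of crowded marks is $O_k(t^2/n)$. Let $\mathcal E$ be the event that, for all $1\le j\le J$, at most $j/(4d^2)$ marks are crowded at time $m_j$. Markov's inequality over dyadic ranges of $j$ gives $\pr(\mathcal E)\ge1-O_k(\delta^{0.8})$.

\subsection{A switching}

Let $b=d(d+1)$. Take distinct vertices $x_{g,i}$ in one fibre $V_v$, where $0\le g\le d$ and $i\in\mathbb Z_d$, and number the darts at $v$ from $1$ to $d$. The \emph{switching} at this $b$-tuple has two steps. First, for each $e$, the vertices $x_{0,0}$ and $x_{e,0}$ exchange their $e$-neighbours. Second, for all $g,i,e$ simultaneously, $x_{g,i}$ takes over the current $e$-neighbour of $x_{g,i+e}$.

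This is a bijection on lifts. Under it and under its inverse, \emph{each vertex of the tuple inherits its $d$ edges from $d$ different vertices of the tuple}. Since $G$ is loopless, the tuple is an independent set.

Call a $b$-tuple \emph{legal} at time $t$ if its vertices are distinct, lie in one fibre, and are neither in $\omega_t$ nor adjacent to $\omega_t$. A legal switching does not change the neighbourhood of any mark, so the tuple is legal afterwards too.

\begin{lemma}\label{lem:fix}
Let $1\le j\le J$ and $t\le m_j$. Suppose that $\mathcal E$ holds and $T_{j-1}\le t<T_j$. Then a proportion $\Omega_k(j/n)$ of all $b$-tuples are legal at time $t$ and switch $L$ to a lift with $\mathcal S_{j-1,t}\ne\emptyset$.
\end{lemma}

\begin{proof}
Take $\sigma\in\mathcal S_{j,t}(L)$. It has exactly $j$ monochromatic edges. None contains an uncrowded mark, since recolouring that mark would reduce their number. So every monochromatic edge with both ends in or adjacent to $\omega_t$ has an end within distance $1$ of a crowded mark. There are at most $j/2$ such edges. Hence at least $j/(2d)$ vertices lie on a monochromatic edge and are neither in nor adjacent to $\omega_t$. Let $x_{0,0}$ be one of them, and let $a_e$ be the colour of its $e$-neighbour.

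Since $\sigma$ is capped, some colour $c$ occupies between $0.1n/k$ and $0.29n$ vertices of the fibre of $x_{0,0}$. For each $e$, at least $0.4n$ vertices of this fibre have a colour other than $a_e$ and an $e$-neighbour of colour other than $c$. Choose a colour $c_e$ shared by at least $0.4n/k$ of them, and take $x_{e,0}$ among these. For $i\ne0$, take $x_{e,i}$ of colour $c_e$ and $x_{0,i}$ of colour $c$. In all these choices avoid the marks, their neighbours, and the ends of monochromatic edges. For small $\delta$, there are $\Omega_k(n)$ options each time.

After the first step, give $x_{0,0}$ the colour $c$. The map is still capped, and no edge at the tuple is monochromatic. The second step only exchanges neighbours between vertices of equal colour. So at most $j-1$ monochromatic edges remain.
\end{proof}

Fix $j$. Let $q_t$ be the proportion of $b$-tuples that are legal at time $t$ and whose inverse switching turns $L$ into a lift with $\mathcal S_{j-1,t}=\emptyset$. It is determined by $L$ and $z_1,\dots,z_t$.

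\begin{lemma}\label{lem:life}
For every integer $s\ge1$,
\[
\sum_{t\ge0}\ex\big(q_t\,\mathbf 1\{T_{j-1}>t+s\}\big)=O_k(s^{-19}).
\]
\end{lemma}

\begin{proof}
Condition on $L$ and $z_1,\dots,z_t$, and let $\mathcal F$ be the family of tuples counted by $q_t$. We claim that if all but at most $20$ vertices of some tuple in $\mathcal F$ are marked by time $t'\ge t$, then $T_{j-1}\le t'$. Otherwise take $\sigma\in\mathcal S_{j-1,t'}(L)$. After the inverse switching, each vertex of the tuple sees at most $21$ colours. Recolour these vertices in turn, each with an unseen colour that is below the cap; at most three colours are at the cap. This gives a member of $\mathcal S_{j-1,t}$ for the new lift, a contradiction.

Suppose that $q_t>0$, and put $a=q_t^{-1/20}>1$. We pass to a spread link of $\mathcal F$, a device familiar from sunflower bounds~\cite{ALWZ}. For an assignment $\rho$ of vertices to $|\rho|$ of the coordinates, let $q(\rho)$ be the proportion of its completions that lie in $\mathcal F$. Choose $\rho$ to maximize $a^{-|\rho|}q(\rho)$. Comparison with the empty assignment gives $|\rho|\le20$. By maximality, fixing $i$ further coordinates raises the proportion to at most $a^iq(\rho)$.

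Allocate $\lceil a\rceil$ new marks to each of the $b'=b-|\rho|$ free coordinates. Let $X$ count the ways to choose one of them for each coordinate so as to complete $\rho$ to a member of $\mathcal F$. Then $\ex X=\lceil a\rceil^{b'}q(\rho)$. Splitting pairs of choices according to the coordinates where they agree,
\[
\ex X^2\le\ex X\sum_i\binom{b'}i\lceil a\rceil^{b'-i}a^iq(\rho)\le2^b(\ex X)^2 .
\]
So $X>0$ with probability at least $2^{-b}$. Repeating with disjoint blocks of marks gives
\[
\pr(T_{j-1}>t+s'\mid L,z_1,\dots,z_t)\le2\exp\big(-\Omega_k(s'q_t^{1/20})\big)\qquad(s'\ge0).
\]
Apply this at the first time $t$ with $q_t\ge q$, and sum over $s'\ge s$. The expected number of $t$ with $q_t\ge q$ and $T_{j-1}>t+s$ is at most $O_k(q^{-1/20})\exp(-\Omega_k(sq^{1/20}))$. Multiply by $2q$ and sum over $q=2^{-1},2^{-2},\dots$ to finish.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exact}}

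Let $t+s\le m_j$, and suppose that $\mathcal E$ holds, $T_{j-1}\le t$ and $T_j>t+s$. By Lemma~\ref{lem:fix} at time $t+s$, a proportion $\Omega_k(j/n)$ of the tuples switch $L$ to a lift with $T_{j-1}>t+s$. In that lift the tuple is counted by $q_t$, because the inverse switching restores $L$. Switchings preserve the uniform measure, so
\[
\pr(\mathcal E,\ T_{j-1}\le t,\ T_j>t+s)\le O_k(n/j)\,\ex\big(q_t\,\mathbf 1\{T_{j-1}>t+s\}\big).
\]
Sum over $t$, apply Lemma~\ref{lem:life}, and take $s=\lceil(n/j)^{0.05}\rceil$. This gives
\[
\ex\big(\mathbf 1_{\mathcal E}\,(\min(T_j,m_j)-T_{j-1})_+\big)\le s+O_k(n/j)\,s^{-19}=O_k\big((n/j)^{0.05}\big).
\]
Since $m_j$ is nondecreasing,
\[
\min\Big(\frac{T_J}{m_J},1\Big)\le\min\Big(\frac{T_0}{m_1},1\Big)+\sum_{j=1}^J\frac{(\min(T_j,m_j)-T_{j-1})_+}{m_j}.
\]
The expectation of the sum on $\mathcal E$ is $O_k\big(n^{-1}\sum_{j\le J}(n/j)^{0.95}\big)=O_k(\delta^{0.05})$. Together with~\eqref{eq:start} and the bound on $\pr(\mathcal E)$, this yields
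\[
\pr(T_0>0)\ge1-O_k(\delta^{0.035})-o(1).
\]
Letting $\delta\to0$ completes the proof.\qed

\end{document}
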